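\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Qstn}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{War}[Thm]{Warning}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\red}{/\!\!/}
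\newcommand{\Wf}{W_{\mathrm{fix}}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ba}{\bar\alpha}

\title{Green's theorem and a character formula for Hall modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functions on the self-dual objects of a hereditary category with duality carry two adjoint actions of the Hall algebra. We prove the commutation rule between these actions. This is the analogue of Green's theorem for Hall modules, which was left open by Young. We deduce that every such Hall module is an orthogonal sum of explicit irreducible highest weight modules, generated by cuspidal functions.

We then compute the characters of these summands by a formula of Weyl--Kac--Borcherds type. The formula needs a numerical condition, which holds for the orthogonal and the unitary representations of every quiver with involution. As applications we count cuspidal functions and compute characters of the modules of Enomoto and Kashiwara.
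\end{abstract}

\tableofcontents

\section{Introduction}

Our understanding of the Hall algebra of a quiver rests on three theorems. Ringel~\cite{Ringel} identified it, for a Dynkin quiver, with half of a quantum group. Green~\cite{Green} found the compatibility between its product and its coproduct, for all quivers. Sevenhant and Van den Bergh~\cite{SV} deduced from Green's formula that the whole Hall algebra is half of a quantized Borcherds algebra, generated by the cuspidal functions. Borcherds' denominator identity can then be used to count these functions~\cite{BS}.

All of this concerns objects whose symmetries are of general linear type. Objects with orthogonal, symplectic or unitary symmetry give rise to a \emph{module} over the Hall algebra. The goal of this paper is to establish the corresponding theory for these Hall modules.

\subsection{Two actions on one space}

Dyckerhoff and Kapranov~\cite{DK} explain the associativity of Hall algebras by the $2$-Segal conditions. Walde~\cite{Walde} and Young~\cite{YoungSegal} introduced \emph{relative} $2$-Segal conditions which play the same role for modules. Walde shows that a relative $2$-Segal groupoid yields a left and a right action on the same space of functions, and that these are adjoint under a natural pairing. The $2$-Segal conditions do not say how one action moves past the other.

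We study the central example, Young's groupoid of isotropic flags~\cite{YoungModule,YoungSegal}. Let $\cA$ be a finitary hereditary abelian category with duality, in which objects have finite length and $2$ is invertible. The Hall algebra $\cH$ acts on the space $\cM$ of functions on self-dual objects by summing over isotropic subobjects. The adjoint action is encoded by a coaction $\rho\colon\cM\to\cH\otimes\cM$.

\begin{Expl}
For finite abelian $p$-groups, the self-dual objects are groups with a perfect pairing. For a quiver with involution, they are its orthogonal, symplectic or unitary representations~\cite{DW,YoungModule}.
\end{Expl}

\begin{Qstn}\label{question}
What is the compatibility between the action and the coaction? Which representation is $\cM$?
\end{Qstn}

Young~\cite{YoungGreen} records the first question as open, and answers it in the degenerate settings of quiver representations over $\mathbb F_1$ and of constructible functions over $\mathbb C$.

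\subsection{Green's theorem for Hall modules}

Let $\theta$ be the involution induced by the duality, $(-,-)$ the symmetrized Euler form and $v=\sqrt q$. Let $E$ be the self-dual analogue of the Euler form (see Section~\ref{secfill}). We use Sweedler's notation for the coproduct and the coaction.

\begin{Thm}[see Section~\ref{secgreen}]\label{green}
For all $f\in\cH$ and $m\in\cM$ we have
\[
\rho(f\cdot m)=\sum v^{\kappa}\; f_{(1)}\,m_{(-1)}\,\theta(f_{(3)})\otimes f_{(2)}\cdot m_{(0)}.
\]
Here $f_{(1)},f_{(2)},f_{(3)},m_{(-1)},m_{(0)}$ have degrees $a,b,c,b',r$, and
\[
\kappa=(b,b')+(b',c)+(b,\theta c)+(r,c)+E(c)+E(\theta c).
\]
\end{Thm}

Call $m\in\cM$ \emph{cuspidal} if $\rho(m)=1\otimes m$.

\begin{Thm}[see Section~\ref{secdecomp}]\label{introdecomp}
Under the two actions of $\cH$ we have an orthogonal decomposition
\[
\cM\cong\bigoplus_\gamma\cM_\gamma^{\cusp}\otimes V(\gamma),
\]
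where $V(\gamma)$ is the irreducible highest weight module for the relations~\eqref{rel} whose highest weight is given by~\eqref{weight}.
\end{Thm}

\begin{Rem}
The closest earlier result is due to Young~\cite{YoungModule}. He proves the relations~\eqref{rel} for the generators attached to the vertices of a quiver, and decomposes $\cM$ under these generators, explicitly so in finite type. In that case the relations go back to Enomoto and Kashiwara~\cite{EK}; see also Enomoto~\cite{Enomoto}.

Formulas with the shape of Theorem~\ref{green} are known for representations of classical groups, by van Leeuwen~\cite{vL} and Tadi\'c~\cite{Tadic}, and for cohomological Hall modules, by DeHority and Latyntsev~\cite{DL}.
\end{Rem}

\subsection{How large are the summands?}

The duality determines a Coxeter group $W$ which acts by affine maps on degrees. It has two kinds of generators, coming from pairs of simple objects exchanged by the duality and from simple objects fixed by it. The second kind generate a subgroup $\Wf$, and $W=W^\circ\rtimes\Wf$. The two factors behave quite differently.

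\begin{Thm}[see Section~\ref{secchar}]\label{introchar}
The group $\Wf$ permutes the summands of $\cM$, in the sense that $\dim\cM^{\cusp}_{w\cdot\gamma}=\dim\cM^{\cusp}_\gamma$ for $w\in\Wf$. If $\gamma$ is a dominant and moderate cuspidal degree, then
\[
\ch V(\gamma)=\ch\cH\cdot\sum_{w\in W^\circ}\sgn(w)\;w\cdot(x^\gamma B_\gamma),
\]
where $B_\gamma$ is an explicit correction term of Borcherds type.
\end{Thm}

Every cuspidal degree is $\Wf$-conjugate to a dominant one. Being \emph{moderate} is a linear condition. It holds in all degrees for Dynkin quivers, for unitary representations of any quiver, and whenever the forms at the fixed vertices and arrows are symmetric. For some symplectic cases the formula is false without it (Warning~\ref{warning}), and we do not determine the characters in those cases. Theorems~\ref{green} and~\ref{introdecomp} need no such condition.

In Section~\ref{secappl} we use Theorem~\ref{introchar} to read off the number of cuspidal functions from a product over indecomposable objects. We also obtain a closed formula for the characters of Enomoto--Kashiwara modules with arbitrary dominant highest weight.

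\subsection{Notations and conventions}

\begin{itemize}
\item The category $\cA$ is essentially small and abelian, and all its objects have finite length. All groups $\Hom$ and $\Ext^1$ are finite of odd order, and $\Ext^2=0$.
\item We fix a real number $q>1$ and put $v=\sqrt q$. For a finite group $X$ we write $\dim X=\log_q\#X$. If $\cA$ is linear over a finite field, one takes its cardinality for $q$.
\item The group $\Gamma=K_0(\cA)$ is free on the simple objects. We write $\alpha\geqslant0$ if $\alpha$ is the class of an object; its \emph{height} is the length of that object.
\item We put $\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$ and $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$.
\item Functions are real valued. For a groupoid $\mathcal G$ we put $\int_{\mathcal G}\varphi=\sum_{[x]}\varphi(x)/\#\Aut(x)$, and we call $\int_{\mathcal G}1$ its \emph{cardinality}. Integrals can be computed by first integrating over the $2$-fibers of a functor. The pairing $\{\varphi,\psi\}=\int\varphi\psi$ is positive definite.
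\end{itemize}

\section{The Hall module of a category with duality}

\subsection{Self-dual objects}

A \textbf{duality} on $\cA$ is an exact functor $(-)^\vee\colon\cA^{\mathrm{op}}\to\cA$ with a natural isomorphism $\Theta_X\colon X\to X^{\vee\vee}$ such that $\Theta_X^\vee\Theta_{X^\vee}=1$. We fix a duality and suppress $\Theta$. It induces an involution $\theta$ of $\Gamma$ with $\langle\theta\alpha,\theta\beta\rangle=\langle\beta,\alpha\rangle$. We abbreviate $\ba=\alpha+\theta\alpha$.

A \textbf{self-dual object} is an object $N$ with an isomorphism $\psi=\psi^\vee\colon N\to N^\vee$. For $U\subseteq N$ let $U^\perp$ be the kernel of $N\to U^\vee$. If $U$ is \textbf{isotropic}, i.e.\ $U\subseteq U^\perp$, then the \textbf{reduction} $N\red U=U^\perp/U$ is self-dual. The isotropic subobjects of $N\red U$ are the $U'/U$ with $U'\supseteq U$ isotropic, and $(N\red U)\red(U'/U)=N\red U'$.

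We use the Krull--Schmidt theorem of Quebbemann, Scharlau and Schulte~\cite{QSS} in the following form.
\begin{itemize}
\item A self-dual object is an orthogonal sum of components, each involving only one pair $\{X,X^\vee\}$ of indecomposables. The components are unique up to isometry.
\item If $X\not\cong X^\vee$, there is one isometry class on each $(X\oplus X^\vee)^n$.
\item If $X\cong X^\vee$, the isometry classes on $X^n$ correspond to those of non-degenerate forms of rank $n$ over the residue field of $\End X$. Depending on $X$, these forms are symmetric, hermitian or alternating.
\end{itemize}
In the last three cases we put $\nu(X)=2,1,0$ respectively. By the classification of forms over finite fields, the isometry classes on the objects $X^n$ have generating series $(1+x)^{\nu(X)}/(1-x^2)$.

\subsection{Fillings}\label{secfill}

Let $\varphi\colon P\to P'$ have kernel $K$ and cokernel $C$. A \textbf{filling} of $\varphi$ is a factorization $P\hookrightarrow N\twoheadrightarrow P'$ whose second map has kernel $K$. Then $N/P\cong C$. Since $\Ext^2=0$, Grothendieck's theory of blended extensions gives the following.

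\begin{Lem}[{\cite[IX, 9.3.8]{SGA}}]\label{fill}
Fillings of $\varphi$ exist, and each has automorphism group $\Hom(C,K)$. The group $\Ext^1(C,K)$ acts simply transitively on their isomorphism classes: an extension $X$ sends $N$ to the homology $N+X$ of
\[
K\xrightarrow{(1,-1)}N\oplus X\xrightarrow{(1,-1)}C.
\]
In particular the groupoid of fillings has cardinality $q^{-\langle C,K\rangle}$.
\end{Lem}

Now let $0\to L\to P\to R\to0$ be exact with $R$ self-dual. Let $\cF(L\subset P)$ be the groupoid of self-dual objects $N$ with an embedding $P\hookrightarrow N$ such that $P=L^\perp$ and such that $N\red L\cong R$ is an isometry.

The duality induces involutions on $\Hom(L^\vee,L)$ and $\Ext^1(L^\vee,L)$, by dualizing morphisms and short exact sequences. We denote their eigenspaces by $\pm$ and define
\[
E(L)=\dim\Hom(L^\vee,L)^--\dim\Ext^1(L^\vee,L)^+.
\]
The next lemma is essentially contained in~\cite{Bertrand,YoungModule}. We include the proof because we need the explicit form of the action.

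\begin{Lem}\label{sdfill}
\begin{enumerate}[label=(\arabic*)]
\item The group $\Ext^1(L^\vee,L)^+=\pi_0\cF(L\subset L)$ acts simply transitively on the nonempty set $\pi_0\cF(L\subset P)$ by
\[
N+X=(N\perp X)\red L^{\mathrm{anti}},
\]
where $L^{\mathrm{anti}}$ is the antidiagonal copy of $L$. All automorphism groups in $\cF(L\subset P)$ are $\Hom(L^\vee,L)^-$. Hence this groupoid has cardinality $q^{-E(L)}$.
\item The function $E$ descends to $\Gamma$, and $E(\alpha+\beta)=E(\alpha)+E(\beta)+\langle\theta\beta,\alpha\rangle$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) An object of $\cF(L\subset P)$ is a filling $N$ of $P\to R\cong R^\vee\to P^\vee$ together with a symmetric isomorphism of fillings $\psi\colon N\to N^\vee$. We have $(N+X)^\vee\cong N^\vee+X^\vee$. So the duality is an affine involution on a torsor under a group of odd order, and its fixed points form a nonempty torsor under $\Ext^1(L^\vee,L)^+$.

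Let $N$ represent a fixed point. The isomorphisms of fillings $N\to N^\vee$ form an affine space under $\Hom(L^\vee,L)$, and averaging produces a symmetric one. Two symmetric ones differ by an element of $\Hom(L^\vee,L)^+$. The automorphism of $N$ given by $g\in\Hom(L^\vee,L)$ changes $\psi$ by $g+g^\vee$, because $L$ is isotropic. Thus all symmetric $\psi$ are isomorphic, with stabilizer $\Hom(L^\vee,L)^-$. Finally, the filling underlying $(N\perp X)\red L^{\mathrm{anti}}$ is the one in Lemma~\ref{fill}.

(2) Let $0\to A\to L\to B\to0$ be exact. An object $N\in\cF(L\subset L)$ is built by choosing first $N\red A\in\cF(B\subset B)$, then a filling $A^\perp$ of $L\to N\red A$, and then an object of $\cF(A\subset A^\perp)$. Taking cardinalities gives $E(L)=E(B)+\langle B^\vee,A\rangle+E(A)$. Hence $E(L)-\frac12\langle L^\vee,L\rangle$ is additive on short exact sequences.
\end{proof}

\subsection{The Hall algebra and the Hall module}

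Let $\cH=\bigoplus\cH_\alpha$ and $\cM=\bigoplus\cM_\gamma$ be the finitely supported functions on the groupoids of objects and of self-dual objects. They are graded by $\Gamma$ and $\Gamma^\theta$, with finite dimensional pieces. Put
\[
(f*g)(X)=\sum_{U\subseteq X}f(U)g(X/U),\qquad
(f*m)(N)=\sum_{U\subseteq N\text{ isotropic}}f(U)m(N\red U).
\]
For $f,g,m$ of degrees $\alpha,\beta,\gamma$ we use the twisted operations
\[
fg=v^{\langle\beta,\alpha\rangle}f*g,\qquad f\cdot m=v^{d(\alpha,\gamma)}f*m,\qquad d(\alpha,\gamma)=\langle\gamma,\alpha\rangle+E(\alpha).
\]
By transitivity of reduction and Lemma~\ref{sdfill}(2), this makes $\cM$ a module over the algebra $\cH$. We define $\Delta\colon\cH\to\cH\otimes\cH$ and $\rho\colon\cM\to\cH\otimes\cM$ as the adjoints of the product and of the action. The formula $(\theta f)(X)=f(X^\vee)$ defines an isometric anti-involution of $\cH$.

We put $\ch\cM=\sum\dim\cM_\gamma\,x^\gamma$ and $\ch\cH=\sum\dim\cH_\alpha\,x^{\ba}$. The Krull--Schmidt theorems for objects and for self-dual objects give
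\begin{equation}\label{product}
\frac{\ch\cM}{\ch\cH}=\prod_{\{X,X^\vee\},\ X\not\cong X^\vee}\bigl(1-x^{[X]+[X^\vee]}\bigr)\prod_{X\cong X^\vee}\bigl(1+x^{[X]}\bigr)^{\nu(X)},
\end{equation}
where $X$ runs over the indecomposable objects up to isomorphism.

\section{Green's theorem for Hall modules}\label{secgreen}

\subsection{Pairs of isotropic subobjects}

Let $\mathcal P$ be the groupoid of self-dual objects $N$ with two isotropic subobjects $U,U'$. To such a triple we attach the subobjects
\begin{gather*}
A=U\cap U',\qquad U_1=U\cap U'^\perp,\qquad U_1'=U'\cap U^\perp,\\
L=U_1+U_1',\qquad Y=U^\perp\cap U'^\perp
\end{gather*}
and the quotients $B=U_1/A$, $B'=U_1'/A$, $C=U/U_1$ and $R=Y/L$.

The modular law gives $Y\cap Y^\perp=L$, so $R$ is self-dual. The form identifies $U'/U_1'$ with $C^\vee$. The image of $U_1'$ in $N\red U$ is an isotropic copy of $B'$, with orthogonal $Y/U_1$ and reduction $R$. The same holds with the primes exchanged.

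\begin{Def}
A \textbf{frame} consists of objects $A,B,B',C$, a self-dual object $R$, and
\begin{itemize}
\item a flag $A\subseteq U_1\subseteq U$ whose quotients are identified with $B$ and $C$,
\item a flag $A\subseteq U'_1\subseteq U'$ whose quotients are identified with $B'$ and $C^\vee$,
\item self-dual objects $N_1,N_2$ with isotropic embeddings $B'\subseteq N_1$ and $B\subseteq N_2$ and isometries $N_1\red B'\cong R\cong N_2\red B$.
\end{itemize}
\end{Def}

Taking $N_1=N\red U$ and $N_2=N\red U'$ we obtain a functor from $\mathcal P$ to the groupoid of frames.

\begin{Prop}\label{fiber}
The $2$-fiber of this functor over any frame has cardinality $q^{-\chi}$, where
\[
\chi=E(a)+\langle r+\theta b+\theta b',a\rangle+\langle\theta b,b'\rangle
\]
and $a,b,b',r$ are the classes of $A,B,B',R$.
\end{Prop}

\begin{proof}
Fix a frame. It determines the pushout $L=U_1\sqcup_AU_1'$, which has $L/A=B\oplus B'$. It also determines $Y_1=B'^\perp\subseteq N_1$ and $Y_2=B^\perp\subseteq N_2$. We reconstruct a point of the fiber in two steps.

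\emph{The object $Y$.} In any triple we have $Y/A=Y/U_1\times_RY/U_1'$. So $Y$ is a filling of
\[
L\twoheadrightarrow B'\oplus B\hookrightarrow Y_1\times_RY_2.
\]
This map has kernel $A$ and cokernel $R$. Its fillings have cardinality $q^{-\langle r,a\rangle}$.

\emph{The object $N$.} Fix such a filling $Y$. Let $P$ be obtained by gluing $U$ and $U'$ to $Y$ along $U_1$ and $U_1'$. Then $P/L=C\oplus C^\vee\oplus R$, which we view as the orthogonal sum of a hyperbolic object and $R$. In any triple we have $L^\perp=Y+U+U'$, and $L^\perp/L$ is this orthogonal sum. Hence $N\in\cF(L\subset P)$.

Conversely, let $N\in\cF(L\subset P)$. Then $U$ and $U'$ are isotropic, since their images in $P/L$ are. As $U+U'$ contains $L$, its orthogonal is the preimage of $R$ in $P$, which is $Y$. Therefore $U\cap U'^\perp=U\cap Y=U_1$, likewise $U'\cap U^\perp=U_1'$, and $U\cap U'=A$. So $N$ gives back $Y$ and all of the frame except possibly $N_1$ and $N_2$. The points of the fiber which lie over $Y$ thus form the $2$-fiber over $(N_1,N_2)$ of
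\begin{equation}\label{redmap}
\cF(L\subset P)\longrightarrow\cF(B'\subset Y_1)\times\cF(B\subset Y_2),\qquad N\longmapsto(N\red U,\;N\red U').
\end{equation}

We claim that all $2$-fibers of~\eqref{redmap} have the same cardinality. Let $X\in\cF(L\subset L)$. The isotropic subobject $L^{\mathrm{anti}}+(U\oplus0)$ of $N\perp X$ contains $U\oplus U_1$. Reducing by it in two different orders gives
\[
(N+X)\red U\cong N\red U+X\red U_1\quad\text{in }\cF(B'\subset Y_1),
\]
and similarly for $U'$. So on isomorphism classes, \eqref{redmap} is a map of torsors along the $+$ part of the homomorphism
\[
\Ext^1(L^\vee,L)\longrightarrow\Ext^1(B'^\vee,B')\oplus\Ext^1(B^\vee,B)
\]
induced by $L\twoheadrightarrow B'\oplus B$. This homomorphism is surjective because $\Ext^2=0$. It stays surjective on the $+$ parts because $2$ is invertible. Hence all fibers on isomorphism classes have the same size. The orders of the automorphism groups are constant on both sides, and the claim follows.

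By Lemma~\ref{sdfill} the common cardinality is $q^{-E(L)+E(B)+E(B')}$. Thus $\chi=\langle r,a\rangle+E(a+b+b')-E(b)-E(b')$, which is the stated value.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{green}]
Write $\Res$ for the adjoints of the untwisted iterated product and action. They are given by integrating over all flags with prescribed subquotients. For $f,f'\in\cH$ and $m,m'\in\cM$, Proposition~\ref{fiber} yields
\begin{multline*}
\{f*m,f'*m'\}=\int_{\mathcal P}f(U)\,m(N\red U)\,f'(U')\,m'(N\red U')\\
=\int_{A,B,B',C,R}q^{-\chi}\Res f(A,B,C)\Res m(B',R)\Res f'(A,B',C^\vee)\Res m'(B,R).
\end{multline*}
Passing to the twisted operations and using adjointness on $f'$ and $m'$, we get
\[
\{f\cdot m,f'\cdot m'\}=\sum v^\kappa\,\{f_{(1)}m_{(-1)}\theta(f_{(3)}),f'\}\,\{f_{(2)}\cdot m_{(0)},m'\}
\]
with
\begin{align*}
\kappa={}&d(a+b+c,\;r+b'+\theta b')+d(a+b'+\theta c,\;r+b+\theta b)-d(b',r)-d(b,r)\\
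&-\langle b+c,a\rangle-\langle c,b\rangle-\langle b'+\theta c,a\rangle-\langle\theta c,b'\rangle-2\chi.
\end{align*}
Expand this by Lemma~\ref{sdfill}(2), using $\theta r=r$ and $\langle\theta\alpha,\beta\rangle=\langle\theta\beta,\alpha\rangle$. All terms involving $a$ cancel. So do $E(b)$, $E(b')$, $\langle r,b\rangle$ and $\langle r,b'\rangle$. What remains is $E(c)+E(\theta c)$ together with
\begin{align*}
\langle b'+\theta b',b\rangle+\langle b+\theta b,b'\rangle-2\langle\theta b,b'\rangle&=(b,b'),\\
\langle b'+\theta b',c\rangle+\langle c,b'\rangle-\langle\theta c,b'\rangle&=(b',c),\\
\langle b+\theta b,\theta c\rangle+\langle\theta c,b\rangle-\langle c,b\rangle&=(b,\theta c),\\
\langle r,c\rangle+\langle r,\theta c\rangle&=(r,c).\qedhere
\end{align*}
\end{proof}

\begin{Expl}\label{classical}
Apply the theorem to $\cA\times\cA^{\mathrm{op}}$ with the duality exchanging the factors. Its Hall module is $\cH$, on which the first factor acts by left multiplication. If $f$ and $f'$ come from the first factor then only $c=0$ contributes. We recover Green's formula $\Delta(fg)=\sum v^{(|f_{(2)}|,|g_{(1)}|)}f_{(1)}g_{(1)}\otimes f_{(2)}g_{(2)}$, where $|\cdot|$ denotes the degree in $\Gamma$.
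\end{Expl}

\section{Decomposing the Hall module}\label{secdecomp}

\subsection{Primitive elements}\label{secprim}

We first recall the structure of $\cH$, following~\cite{SV}. The primitive elements form the orthogonal complement of $\cH_{>0}^2$ in $\cH_{>0}$, so they generate $\cH$. Choose a homogeneous orthonormal basis $(\xi_j)_{j\in I}$ of them, with degrees $\alpha_j$. We can arrange that $\theta\xi_j=\varepsilon_j\xi_{\theta j}$ for an involution $\theta$ of $I$ and signs $\varepsilon_j$, with $\varepsilon_j=1$ if $\theta j\neq j$. The class of each simple object occurs exactly once among the $\alpha_j$.

For $J\subseteq I$ let $F_J$ be the free algebra on the $\xi_j$ with $j\in J$, and let $\cH_J\subseteq\cH$ be its image. For a word $u=\xi_{j_1}\cdots\xi_{j_n}$ let $u^{(s)}$ be obtained by deleting the $s$-th letter, and put
\[
\partial_ju=\sum_{s:\,j_s=j}v^{\sum_{r<s}(\alpha_j,\alpha_{j_r})}u^{(s)},\qquad
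\partial'_ju=\sum_{s:\,j_s=j}v^{\sum_{r>s}(\alpha_j,\alpha_{j_r})}u^{(s)}.
\]
By Example~\ref{classical}, these operators are adjoint to left and right multiplication by $\xi_j$. This determines the pairing on $F_J$. By positivity its radical $\mathfrak r$ is the kernel of $F_J\to\cH_J$. Thus $\cH_J$ is the Nichols algebra of the braiding $v^{(\alpha_i,\alpha_j)}$, and it is graded by $\Z^{(J)}$. The ideal $\mathfrak r$ is stable under $\partial_j$, $\partial_j'$ and reversal of words.

For $i\neq j$ the unit vectors $\xi_i\xi_j$ and $\xi_j\xi_i$ have pairing $v^{(\alpha_i,\alpha_j)}$. Hence
\begin{equation}\label{negative}
(\alpha_i,\alpha_j)\leqslant0\qquad(i\neq j),
\end{equation}
and in case of equality $\xi_i$ and $\xi_j$ commute. If $(\alpha_i,\alpha_i)>0$, it follows that $\alpha_i$ is the class of a simple object $S$ with $\Ext^1(S,S)=0$. Then $\langle\alpha_i,-\rangle$ and $\langle-,\alpha_i\rangle$ take values in $\Z\cdot\dim\End S$. Put $q_i=v^{(\alpha_i,\alpha_i)}$ and $n_j=-2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)\in\Z$. We quote two standard properties of Nichols algebras at such an index $i$; see \cite[Proposition~1]{Heck} and compare \cite[1.4.3, 38.1.6]{Lusztig}.
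\begin{enumerate}[label=(N\arabic*)]
\item\label{serre} For $j\neq i$ the Serre relation $\prod_{r=0}^{n_j}(\mathsf R-q_i^{\,r-n_j/2}\,\mathsf L)\,\xi_j=0$ holds, where $\mathsf L$ and $\mathsf R$ are left and right multiplication by $\xi_i$.
\item\label{weyl} The $\Z^{(I)}$-graded Hilbert series of $\cH$, multiplied by $1-z_i$, is invariant under the reflection $z_j\mapsto z_jz_i^{n_j}$.
\end{enumerate}

\subsection{Highest weight modules}

Let $f_j$ be the action of $\xi_j$ on $\cM$ and let $e_j$ be its adjoint. Let $T_j=T_{\theta j}$ act on $\cM_\gamma$ by $v^{t_j(\gamma)}$, where
\begin{equation}\label{weight}
t_j(\gamma)=(\alpha_j,\gamma)+E(\alpha_j)+E(\theta\alpha_j).
\end{equation}
Apply Theorem~\ref{green} to $f=\xi_j$ and pair the first tensor factor with $\xi_i$. Since $\xi_i$ is orthogonal to $\cH_{>0}^2$, we obtain the first of the relations
\begin{equation}\label{rel}
\begin{gathered}
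e_if_j=v^{(\alpha_i,\alpha_j)}f_je_i+\delta_{ij}+\varepsilon_j\delta_{i,\theta j}T_j,\\
T_if_j=v^{(\alpha_i,\ba_j)}f_jT_i,\qquad T_ie_j=v^{-(\alpha_i,\ba_j)}e_jT_i.
\end{gathered}
\end{equation}
The other two hold for degree reasons. Note that $T_j$ lies in the algebra generated by the $e_i$ and $f_i$.

Let $\bar I\subseteq I$ be a set of representatives for the $\theta$-orbits. Let $Q$ be the free abelian group on symbols $[j]=[\theta j]$ for $j\in\bar I$. For $\beta=\sum\beta_j[j]$ put $\bar\beta=\sum\beta_j\ba_j\in\Gamma^\theta$. The relations~\eqref{rel} are $Q$-homogeneous.

Fix a $\theta$-stable subset $J\subseteq I$ and $\gamma\in\Gamma^\theta$. Let $f_j$ act on $F_J$ by left multiplication, and let $T_j$ act in degree $\beta\in Q$ by $v^{t_j(\gamma+\bar\beta)}$. There are unique operators $e_j$ which kill $1$ and satisfy~\eqref{rel}. For a word $u=\xi_{j_1}\cdots\xi_{j_n}$ write $f_u=f_{j_1}\cdots f_{j_n}$ and $e_u=e_{j_n}\cdots e_{j_1}$, and extend linearly.

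\begin{Def}
The module $V_J(\gamma)$ is the quotient of $F_J$ by its largest proper graded submodule. This submodule consists of those $u$ for which no $e_yu$ has a constant term. We write $V(\gamma)=V_I(\gamma)$.
\end{Def}

\begin{Lem}\label{verma}
The operators above descend from $F_J$ to $\cH_J$. On the resulting module $Z_J(\gamma)$, and hence on its quotient $V_J(\gamma)$, we have $f_y=e_y=0$ for all $y\in\mathfrak r$.
\end{Lem}

\begin{proof}
Iterating~\eqref{rel} gives, for words $u$ and $y$,
\begin{align}
e_j(u)&=\partial_ju+\varepsilon_jv^{t_j(\gamma)+(\alpha_j,|u|-\theta\alpha_j)}\,\partial'_{\theta j}u,\notag\\
e_yf_j&=v^{(\alpha_j,|y|)}f_je_y+e_{\partial_jy}+\varepsilon_jv^{(\alpha_j,|y|-\theta\alpha_j)}\,T_j\,e_{\partial'_{\theta j}y}.\label{eyf}
\end{align}
The first formula shows that $\mathfrak r$ is a submodule. The second shows, by induction on the length of $u$, that $e_y(u)=0$ for all $y\in\mathfrak r$.
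\end{proof}

Write $\ch_Q$ for $Q$-graded characters, in variables $z^\beta$. We define integers $n_\beta(\gamma)$ by
\[
\ch_QV_J(\gamma)=\ch_Q\cH_J\cdot\sum_\beta n_\beta(\gamma)z^\beta
\]
and call the sum the \textbf{numerator}. The number $n_\beta(\gamma)$ is the same for all $J$ containing the support of $\beta$. The character $\ch V(\gamma)$ is obtained by substituting $x^{\gamma+\bar\beta}$ for $z^\beta$.

\subsection{The decomposition}

Call $m\in\cM$ \textbf{$J$-cuspidal} if $e_jm=0$ for all $j\in J$. For $J=I$ this means that $m$ is cuspidal. So the following contains Theorem~\ref{introdecomp}.

\begin{Thm}\label{decomp}
Let $(m_s)$ be a homogeneous orthonormal basis of the $J$-cuspidal functions, with degrees $\gamma_s$. Then $\cM$ is the orthogonal direct sum of the spaces $\cH_Jm_s$. Each of them is irreducible under the $e_j,f_j$ with $j\in J$, and is isomorphic to $V_J(\gamma_s)$.
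\end{Thm}

\begin{proof}
The $J$-cuspidal functions are the orthogonal complement of $\sum_{j\in J}f_j\cM$. By induction on the height they generate $\cM$ over $\cH_J$.

By~\eqref{rel}, the map $u\mapsto f_um_s$ is a homomorphism from $F_J$ with weight $\gamma_s$. Hence $\{f_ym_{s'},f_um_s\}=\{m_{s'},e_yf_um_s\}$ is $\delta_{ss'}$ times the constant term of $e_y(u)$. This proves orthogonality. By positivity it also identifies $\cH_Jm_s$ with $V_J(\gamma_s)$. If a nonzero element of $\cH_Jm_s$ has component $f_ym_s$ in its top height, then $e_y$ sends it to $\{f_ym_s,f_ym_s\}\,m_s\neq0$. This proves irreducibility.
\end{proof}

The proof also shows that distinct $Q$-degrees in a summand $V(\gamma)\subseteq\cM$ are orthogonal. So it applies equally to $V(\gamma)$ in place of $\cM$, with $Q$-homogeneous vectors $m_s$.

\subsection{Example: finite abelian $p$-groups}

Let $\cA$ be the category of finite abelian $p$-groups, for $p$ odd, with Pontryagin duality. The Euler form vanishes. The algebra $\cH$ is the polynomial algebra of Steinitz and Hall, with one primitive element $\xi_n$ in each degree, and $\theta\xi_n=\xi_n$. The relations become
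\[
[e_m,f_n]=\delta_{mn}\bigl(1+q^{\,nE(\Z/p)}\bigr).
\]
So each $V(\gamma)$ is a Fock space and $\cM$ is a \emph{free} $\cH$-module. By~\eqref{product}, a basis has generating series $\prod_{n\geqslant1}(1+x^n)^2$ for groups with a symmetric pairing. For alternating pairings $\cM$ is free of rank one.

\section{The character formula}\label{secchar}

\subsection{Statement}

Put $b_j=(\alpha_j,\ba_j)$. We call $j\in\bar I$ \textbf{imaginary} if $b_j\leqslant0$. Otherwise $(\alpha_j,\alpha_j)>0$, and we call $j$ \textbf{fixed} if $\theta j=j$ and \textbf{free} if $\theta j\neq j$. For free $j$, the pair $\alpha_j,\theta\alpha_j$ has type $A_1\times A_1$ or $A_2$.

By Lemma~\ref{sdfill}(2), the $\theta$-invariant function
\[
\ell(\alpha)=E(\alpha)+E(\theta\alpha)-\tfrac12(\alpha,\theta\alpha)
\]
is linear. Put $\ell_\gamma(\alpha)=\ell(\alpha)+(\alpha,\gamma)$ and
\[
\Lambda_j(\gamma)=\tfrac12b_j-t_j(\gamma)=\tfrac12(\alpha_j,\alpha_j)-\ell_\gamma(\alpha_j).
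\]
For $j$ fixed or free we define reflections of $\Gamma^\theta\otimes\mathbb R$ and of $Q$ by
\[
s_j\cdot\gamma=\gamma+\frac{2\Lambda_j(\gamma)}{b_j}\,\ba_j,\qquad
s_j\beta=\beta-\frac{2(\alpha_j,\bar\beta)}{b_j}\,[j].
\]
The numbers $2(\alpha_i,\ba_j)/b_i$ form a generalized Cartan matrix. Let $W$ be its Weyl group. On each coset of $\bigoplus\mathbb R\ba_j$ the dot action is the usual action of $W$ on a coset of the real span of the roots.

Call $\gamma$ \textbf{dominant} if $\Lambda_j(\gamma)\geqslant0$ for all fixed and free $j$. By \cite[Proposition~3.12]{Kac}, a dominant $\gamma$ is the only dominant point of its orbit, its stabilizer is generated by simple reflections, and $w\cdot\gamma-\gamma$ is a nonnegative combination of the $\ba_j$. The same holds for the subgroup $\Wf$ generated by the fixed reflections.

If $i$ is free and $j$ is fixed, then $2(\alpha_i,\ba_j)/b_i$ is even, so $s_is_j$ has order $2$, $4$ or $\infty$. Killing the free reflections therefore defines a retraction $\pi\colon W\to\Wf$. Let $W^\circ$ be its kernel.

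\begin{Def}
Let $\fF$ be the cone of all $\delta\geqslant0$ with $(\delta,[S])\leqslant0$ for every simple object $S$. We call $\gamma$ \textbf{moderate} if $\ell_\gamma\leqslant0$ on $\fF$.

An imaginary index $j$ is \textbf{$\gamma$-null} if $t_j(\gamma)=0$ and $\theta\xi_j\neq\xi_j$. We put
\[
B_\gamma=\sum_D(-1)^{\#D}x^{\sum_{j\in D}\ba_j},
\]
where $D\subseteq\bar I$ runs over the finite sets of $\gamma$-null indices whose $\ba_j$ are pairwise orthogonal.
\end{Def}

If $\ell\leqslant0$ on $\fF$, then every $\gamma\geqslant0$ is moderate. Write $c_\gamma=\dim\cM_\gamma^{\cusp}$ and $N_\gamma=\ch V(\gamma)/\ch\cH$.

\begin{Thm}\label{char}
Assume $c_\gamma\neq0$.
\begin{enumerate}[label=(\arabic*)]
\item We have $\Lambda_j(\gamma)>0$ for all free $j$.
\item For $w\in\Wf$ we have $c_{w\cdot\gamma}=c_\gamma$ and $N_{w\cdot\gamma}=w\cdot N_\gamma$. The orbit $\Wf\cdot\gamma$ contains a dominant element.
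\item If $\gamma$ is dominant and moderate, then $N_\gamma=\sum_{w\in W^\circ}\sgn(w)\,w\cdot(x^\gamma B_\gamma)$.
\end{enumerate}
\end{Thm}

The general strategy is that of Kac~\cite[Chapter 10]{Kac} and Borcherds~\cite{Borcherds}: a Casimir operator restricts the support of the numerator, and reflections move every term into the dominant chamber. The main additional difficulty is that the fixed reflections are not symmetries of $V(\gamma)$. We show instead that they carry one summand of $\cM$ to another.

\subsection{The Casimir operator}

\begin{Prop}\label{casimir}
If $n_\beta(\gamma)\neq0$ then $\sum_{j\in\bar I}\beta_j\bigl(\Lambda_j(\gamma)+\Lambda_j(\gamma+\bar\beta)\bigr)=0$.
\end{Prop}

\begin{proof}
For $\beta=[j_1]+\dots+[j_n]$ put
\[
C_\gamma(\beta)=\sum_st_{j_s}(\gamma)+\sum_{r<s}(\alpha_{j_r},\ba_{j_s}).
\]
The sum in the statement equals $-2C_\gamma(\beta)$, and $C_\gamma(\beta+\beta')=C_\gamma(\beta)+C_{\gamma+\bar\beta}(\beta')$.

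Let $\sigma$ be the linear map of $\cH$ with $\sigma(1)=1$, $\sigma(\xi_j)=-\xi_j$ and $\sigma(uu')=v^{(|u|,|u'|)}\sigma(u')\sigma(u)$. It is well defined, being a scalar multiple of word reversal in each $\Z^{(I)}$-degree. By Lemma~\ref{verma} the operator
\[
\Omega=\sum_uf_{\sigma(u)}e_u
\]
acts on $Z_I(\gamma)$ and on its subquotients; here $u$ runs over a homogeneous orthonormal basis of $\cH$. Using~\eqref{eyf} and the adjointness of $\partial_j,\partial'_j$ to multiplication, we find
\[
\Omega f_j=\sum_uv^{(\alpha_j,|u|)}f_{\sigma(u)}f_je_u+\sum_uf_{\sigma(\xi_ju)}e_u+\varepsilon_j\sum_uv^{(\alpha_j,|u|)}f_{\sigma(u\xi_{\theta j})}T_je_u.
\]
The first two sums cancel, and the third equals $-\varepsilon_jf_{\theta j}T_j\Omega$. So on $Z_I(\gamma)$ we have
\[
\Omega(\xi_{j_1}\cdots\xi_{j_n})=v^{C_\gamma(\beta)}(-\theta\xi_{j_1})\cdots(-\theta\xi_{j_n}),
\]
and $\Omega^2$ acts in degree $\beta$ by $v^{2C_\gamma(\beta)}$.

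On the other hand, $\Omega$ fixes every vector of a subquotient which is killed by all $e_j$. Hence $\ch_QZ_I(\gamma)$ is a sum of characters $z^\beta\ch_QV(\gamma+\bar\beta)$ with $C_\gamma(\beta)=0$. These equations are unitriangular. Inverting them and using the additivity of $C$ gives the claim.
\end{proof}

\subsection{Free reflections}

\begin{Prop}\label{free}
Let $i$ be free and $c_\gamma\neq0$. Then $\Lambda_i(\gamma)>0$. Moreover $n_{\beta'}(\gamma)=-n_\beta(\gamma)$ for $\beta'=\beta+2b_i^{-1}\Lambda_i(\gamma+\bar\beta)\,[i]$.
\end{Prop}

\begin{proof}
Let $J=\{i,\theta i\}$. Its root system has $r=2$ or $r=3$ positive roots. Let $D_J=\prod(1-z^\alpha)$, where $\alpha$ runs over these roots. By~\ref{weyl}, the product of $D_J$ and the Hilbert series of $\cH$ is invariant under the Weyl group of $J$. As it is supported in the positive cone, it has finitely many terms in each coset of the root lattice of $J$, and only the term $1$ in the zero coset. This holds for the $\Z^{(I)}$-grading and for the $\Gamma$-grading. We draw three conclusions.
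\begin{itemize}
\item The Hilbert series of $\cH_J$ is $1/D_J$.
\item The subcategory $\cA_J$ of objects with composition factors of class $\alpha_i$ or $\theta\alpha_i$ has one indecomposable for each positive root.
\item In each coset of $\Z\alpha_i+\Z\theta\alpha_i$ there are only finitely many objects without a nonzero summand in $\cA_J$.
\end{itemize}

Consider a self-dual object of class $\mu+n\ba_i$. It is the sum of an object from a finite list and an object of $\cA_J$ isomorphic to its dual. There are $O(n^{r-2})$ choices for the latter. The number of distinct indecomposable summands is bounded, and hence so is the number of forms on the sum. Thus
\begin{equation}\label{growth}
\dim\cM_{\mu+n\ba_i}=O(n^{r-2}).
\end{equation}

Suppose that there is a nonzero $J$-cuspidal function of degree $\mu$. By Proposition~\ref{casimir}, the numerator of $V_J(\mu)$ is $1+cz^{k[i]}$ with $k=2\Lambda_i(\mu)/b_i$, where $c=0$ unless $k$ is a positive integer. The dimension of $\cH_J$ in degree $n[i]$ is asymptotic to a positive multiple of $n^{r-1}$. So~\eqref{growth} forces $c=-1$. In particular $\Lambda_i(\mu)>0$.

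Now decompose $V(\gamma)$ under the operators indexed by $J$. We see that $\ch_QV(\gamma)/\ch_Q\cH_J$ is a sum of differences $z^\beta-z^{\beta'}$. The longest element of the Weyl group of $J$ induces $s_i$ on $Q$, so $\ch_Q\cH/\ch_Q\cH_J$ is $s_i$-invariant. The numerator is the quotient of these two series, and the claim follows.
\end{proof}

\subsection{Fixed reflections}

In this section $i$ is fixed and $S$ is the simple object of class $\alpha_i$. Note that $\varepsilon_i=1$. We first find a symmetry of the whole Hall module, by counting.

\begin{Lem}\label{count}
The series $(1-x^{\ba_i})\ch\cM$ is invariant under the dot action of $s_i$.
\end{Lem}

\begin{proof}
Let $d=\dim\End S$ and $\nu=\nu(S)$. Then $E(S)=d(1-\nu/2)$. Hence $s_i\cdot\gamma=s(\gamma)+\nu\alpha_i$, where $s$ is the linear reflection in $\alpha_i$. Splitting off the component of type $S$ gives
\[
(1-x^{\ba_i})\ch\cM=(1+x^{\alpha_i})^\nu\sum_Nx^{[N]},
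\]
where $N$ runs over the self-dual objects without summand $S$. It suffices to show that the last sum is $s$-invariant.

Let $L\cong S^k$ be the sum of all copies of $S$ in $N$. Then $N$ has no summand $S$ if and only if $L$ is isotropic. In this case $R=N\red L$ satisfies $\Hom(S,R)=0=\Hom(R,S)$, because $\Ext^1(S,S)=0$.

Conversely, take such an $R$ and an extension $P$ of $R$ by $L=S^k$. By Lemma~\ref{sdfill}, the groupoid $\cF(L\subset P)$ has a single isomorphism class $N$. Since $N/L=P^\vee$, the subobject $L$ contains all copies of $S$ in $N$ exactly when $\Hom(P,S)=0$. This says that $\Hom(L,S)\to\Ext^1(R,S)$ is injective.

So the objects $N$ with given $R$ and $k$ correspond to the orbits of the isometry group of $R$ on $k$-dimensional subspaces of $\Ext^1(R,S)$. This space has dimension $h=-\langle R,S\rangle/d$ over the field $\End S$. A matrix is similar to its transpose, so it fixes equally many subspaces of dimensions $k$ and $h-k$. By Burnside's lemma the numbers of orbits for $k$ and $h-k$ agree. Finally, $s([R]+2k\alpha_i)=[R]+2(h-k)\alpha_i$.
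\end{proof}

Next we follow a single highest weight module through the reflection. The method is Mathieu's twisted localization~\cite{Mathieu}.

\begin{Lem}\label{tw}
For $\gamma\in\Gamma^\theta$ put $K(\gamma)=(1-z^{[i]})\ch_QV(\gamma)$. Then $K(\gamma)$ has nonnegative coefficients and $K(s_i\cdot\gamma)=s_iK(\gamma)$.
\end{Lem}

\begin{proof}
Write $V=V(\gamma)$, $e=e_i$, $f=f_i$, $T=T_i$ and $t_0=v^{t_i(\gamma)}$. We have $ef=q_ife+1+T$ and $Tf=q_i^2fT$. Let $m\in\ker e$ have degree $\beta$. Then $Tm=t_0q_i^km$, where $k$ is the integer with $s_i\beta=\beta-k[i]$. By induction,
\begin{equation}\label{string}
ef^nm=\frac{q_i^n-1}{q_i-1}\,\bigl(1+t_0q_i^{\,n+k-1}\bigr)f^{n-1}m .
\end{equation}
The scalar is nonzero for $n\geqslant1$. Hence $V=\bigoplus_{n\geqslant0}f^n\ker e$, and $K(\gamma)$ is the character of $\ker e$. Put $V_f=\bigoplus_{n\in\Z}f^n\ker e$.

\emph{Step 1: a family of actions on $V_f$.} Let $X$ be one of the generators $e_j,f_j,T_j$. For $j\neq i$ put $\chi=q_i^{n_j/2}$ if $X=f_j$ and $\chi=q_i^{-n_j/2}$ if $X=e_j$. In all other cases put $\chi=1$. For $u\in V_f$ and $N\gg0$ we have
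\[
\chi^Nf^{-N}Xf^Nu=X(q_i^N)u
\]
for a Laurent polynomial $X(\zeta)u$ in a variable $\zeta$. Indeed:
\begin{itemize}
\item We have $f(\zeta)=f$, $T_j(\zeta)=\zeta^{-n_j}T_j$, and $e_j(\zeta)=\zeta^{-n_j}e_j$ for $j\neq i$. Here $T_j$ and $e_j$ are extended to $V_f$ by their commutation rules with $f$.
\item For $X=e$ we use~\eqref{string} with $n+N$ in place of $n$.
\item For $X=f_j$, relation~\ref{serre} is a linear recurrence for the sequence $N\mapsto\chi^Nf^{-N}f_jf^Nu$, with simple roots $1,q_i,\dots,q_i^{n_j}$.
\end{itemize}
If $u\in V$, the formula holds for all $N\geqslant0$, so $X(1)$ extends $X$. We also have $\chi^nf^{-n}X(\zeta)f^n=X(q_i^n\zeta)$. The operators $X(\zeta)$ satisfy~\eqref{rel}, and the $e_j(\zeta)$ satisfy the Serre relations (Lemma~\ref{verma}). This is clear for $\zeta=q_i^N$ with $N$ large, because $n_j=n_{\theta j}$, and hence it holds for all $\zeta\neq0$.

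\emph{Step 2: a submodule.} Take $\zeta_0=-q_i/t_0$. Then
\[
e(\zeta_0)f^nm=\frac{\zeta_0q_i^n-1}{q_i-1}\,\bigl(1-q_i^{\,n+k}\bigr)f^{n-1}m,
\]
and since $\zeta_0<0$ this vanishes only for $n=-k$. Let $V'$ consist of the vectors killed by a power of $e(\zeta_0)$. It is spanned by the $f^nm$ with $n\geqslant-k$. It is stable under all $X(\zeta_0)$, by~\eqref{rel} and the Serre relations for the $e_j(\zeta_0)$. The vector $f^{-k}m$ has degree $s_i\beta$. Therefore
\[
(1-z^{[i]})\ch_QV'=s_iK(\gamma).
\]

\emph{Step 3: irreducibility.} Let $U\neq0$ be a graded submodule of $V'$ and put $U_f=\bigcup_Nf^{-N}U$. For $u\in U$ we have $X(q_i^N\zeta_0)u\in U_f$ for all $N\geqslant0$. Hence $X(\zeta)u\in U_f$ for all $\zeta$, and $U_f$ is stable under all $X(\zeta)$. In particular $U_f\cap V$ is a nonzero graded submodule of $V$, so $U_f=V_f$. Thus for each homogeneous $m'\in\ker e(\zeta_0)$, some $f^Nm'$ lies in $U$. Applying $e(\zeta_0)^N$ gives $m'\in U$. So $U=V'$.

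\emph{Step 4: the highest weight.} The generator of $V$ lies in $V'$ and is killed by all $e_j(\zeta_0)$. Since $|\zeta_0|=v^{\Lambda_i(\gamma)}$, the operator $T_j(\zeta_0)$ acts on it by $(-1)^{n_j}v^{t_j(s_i\cdot\gamma)}$. If $\theta j=j$ then $(\alpha_i,\alpha_j)=2\langle\alpha_i,\alpha_j\rangle$, so $n_j$ is even. For each orbit $\{j,\theta j\}$ with $n_j$ odd, replace $e_{\theta j}$, $f_{\theta j}$ and $T_j=T_{\theta j}$ by their negatives. This preserves~\eqref{rel} and removes the sign. Now $V'\cong V(s_i\cdot\gamma)$.
\end{proof}

\subsection{Proof of the character formula}

\begin{proof}[Proof of Theorem~\ref{char}]
Part (1) is contained in Proposition~\ref{free}.

For part (2), let $i$ be fixed. Lemma~\ref{tw} and~\ref{weyl} give
\begin{equation}\label{fixedmove}
n_{s_i\beta}(s_i\cdot\gamma)=n_\beta(\gamma),
\end{equation}
hence $N_{s_i\cdot\gamma}=s_i\cdot N_\gamma$. Put $K_\gamma=(1-x^{\ba_i})\ch V(\gamma)$. By Theorem~\ref{decomp} and Lemmas~\ref{count} and~\ref{tw},
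\[
\sum_\gamma c_\gamma K_\gamma=\sum_\gamma c_\gamma K_{s_i\cdot\gamma}.
\]
Each $K_\gamma$ has nonnegative coefficients and lowest term $x^\gamma$. So $s_i\cdot\gamma\geqslant0$ whenever $c_\gamma\neq0$, and induction on the height gives $c_{s_i\cdot\gamma}=c_\gamma$. An element of minimal height in $\Wf\cdot\gamma$ is then dominant, using~(1).

For part (3), let $\gamma$ be dominant and moderate. Call $(\gamma',\beta)$ a \emph{term} if $\gamma'\in\Wf\cdot\gamma$ and $n_\beta(\gamma')\neq0$, and put $\mu=\gamma'+\bar\beta$. Then $\mu\geqslant\gamma'\geqslant\gamma$. By Proposition~\ref{free} and~\eqref{fixedmove}, the group $W$ acts on terms: $w$ sends $\gamma'$ to $\pi(w)\cdot\gamma'$ and $\mu$ to $w\cdot\mu$, and it keeps the coefficients $\beta_j$ of the imaginary $j$. The number $n_\beta(\gamma')$ changes sign under free reflections and is preserved by fixed ones.

\emph{Step 1: a minimal term in each orbit.} In a given orbit, choose a term which minimizes first the height of $\gamma'+\mu$ and then $\sum\beta_j$. Put $h_j=\Lambda_j(\gamma')+\Lambda_j(\mu)$.
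\begin{itemize}
\item If $j$ is free, then $\Lambda_j(\mu)\geqslant0$ by minimality. So $h_j>0$ by (1) and (2).
\item If $j$ is fixed, then $h_j\geqslant0$ by minimality. If $h_j=0$, then $(\alpha_j,\bar\beta)\leqslant0$ by the second minimality.
\item If $j$ is imaginary, then $\ba_j\in\fF$ by~\eqref{negative}. Therefore
\begin{equation}\label{tneg}
t_j(\gamma')=\tfrac12\ell_\gamma(\ba_j)+\tfrac12(\alpha_j,\theta\alpha_j)+\tfrac12(\ba_j,\gamma'-\gamma)
\end{equation}
is a sum of three nonpositive numbers. If $\beta_j>0$, it follows that $h_j=-2t_j(\gamma')-(\alpha_j,\bar\beta-\ba_j)\geqslant0$.
\end{itemize}
By Proposition~\ref{casimir} we have $\sum\beta_jh_j=0$. So $\beta$ involves no free index. Each imaginary index $j$ in $\beta$ has $t_j(\gamma')=0$, and $\ba_j$ is orthogonal to $\bar\beta-\ba_j$, hence to each of its constituents.

Let $\delta=\sum\beta_j\alpha_j$, summed over the fixed $j$. For each $j$ occurring in $\delta$ we have $2(\alpha_j,\delta)=(\alpha_j,\bar\beta)\leqslant0$. Hence $\delta\in\fF$, and $\ell_{\gamma'}(\delta)$ and $\ell_\mu(\delta)$ are at most $\ell_\gamma(\delta)\leqslant0$. Then
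\[
0=\sum_{j\text{ fixed}}\beta_jh_j=\sum_{j\text{ fixed}}\beta_j(\alpha_j,\alpha_j)-\ell_{\gamma'}(\delta)-\ell_\mu(\delta)
\]
forces $\delta=0$. Thus $\beta$ involves only imaginary indices.

For these, all three summands in~\eqref{tneg} vanish. In particular $\bar\beta$ is orthogonal to each $\alpha_k$ occurring in $\gamma'-\gamma$, so $2\Lambda_k(\gamma')=h_k\geqslant0$ for such $k$. If $\gamma'\neq\gamma$, there would be a fixed $k$ with $\Lambda_k(\gamma')<0$, and it would occur in $\gamma'-\gamma$ because $s_k\cdot\gamma'\geqslant\gamma$. Hence $\gamma'=\gamma$.

\emph{Step 2: the coefficients of the minimal terms.} We have found that $\beta$ is a sum of pairwise orthogonal imaginary indices with $t_j(\gamma)=0=(\alpha_j,\theta\alpha_j)$. Operators attached to orthogonal $\theta$-orbits commute. So on the support of $\beta$, the algebra $\cH_J$ and the module $V_J(\gamma)$ are tensor products over the orbits, and it suffices to treat a single orbit $\{j,\theta j\}$.
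\begin{itemize}
\item If $b_j<0$, then $\beta_j=1$ and $\theta j\neq j$. The Gram matrix in degree $[j]$ is $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, so $n_{[j]}(\gamma)=-1$.
\item If $b_j=0$, then $\cH_J$ is a polynomial algebra, $T_j=1$, and $[e_k,f_l]=\{\xi_k,\xi_l+\theta\xi_l\}$ for $k,l\in J$. So $V_J(\gamma)$ is the Fock space on the $\theta$-invariant part of the span of $\xi_j$ and $\xi_{\theta j}$. Its numerator is $1$ if $\theta\xi_j=\xi_j$, and $1-z^{[j]}$ otherwise.
\end{itemize}
Thus the minimal terms are precisely those of $x^\gamma B_\gamma$. Different sets $D$ give different $W$-orbits, since $W$ keeps the imaginary coefficients.

\emph{Step 3: summing over the orbits.} Let $k$ be fixed with $\Lambda_k(\gamma)=0$, and let $j$ be $\gamma$-null. If $(\alpha_k,\ba_j)<0$, then $\delta=n\ba_j+\alpha_k$ lies in $\fF$ for large $n$. But $\ell_\gamma(\delta)=\ell_\gamma(\alpha_k)=\frac12(\alpha_k,\alpha_k)>0$, a contradiction. So the stabilizer of $\gamma$ in $\Wf$ fixes every minimal term. It follows that the terms with first entry $\gamma$ form the $W^\circ$-orbits of the minimal terms.

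For a minimal term we have $\Lambda_j(\mu)\geqslant\Lambda_j(\gamma)$ for all fixed and free $j$. So $\mu$ is dominant and its stabilizer lies in $\Wf$. Hence $W^\circ$ acts freely on the orbit. A word representing $w\in W^\circ$ contains an even number of fixed reflections, so $w$ multiplies the coefficient by $\sgn(w)$.
\end{proof}

\section{Applications}\label{secappl}

\subsection{Counting cuspidal functions}

By Theorem~\ref{decomp}, the product~\eqref{product} equals $\sum c_\gamma N_\gamma$. If $\ell\leqslant0$ on $\fF$, then Theorem~\ref{char} computes every $N_\gamma$ in this sum, and the $c_\gamma$ are determined recursively. Under a strict inequality no recursion is needed.

\begin{Cor}\label{cuspcount}
Assume that $\ell<0$ on $\fF\setminus\{0\}$.
\begin{enumerate}[label=(\arabic*)]
\item Let $\gamma$ be dominant, with $\Lambda_j(\gamma)>0$ for all free $j$. Then $c_\gamma$ is the coefficient of $x^\gamma$ in the product~\eqref{product}. Every cuspidal degree is $\Wf$-conjugate to such a $\gamma$.
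\item If there are no free indices, then $\cM$ is a free $\cH$-module and $\sum c_\gamma x^\gamma$ equals~\eqref{product}.
\end{enumerate}
\end{Cor}

\begin{proof}
By~\eqref{tneg} there are no null indices, so $B_\gamma=1$. For $u\in\Wf$ and $\gamma_0$ dominant and cuspidal, the series $N_{u\cdot\gamma_0}$ is supported on $uW^\circ\cdot\gamma_0$. This set contains a dominant point $\gamma$ only if $\gamma=\gamma_0=u\cdot\gamma_0$, because the stabilizer of $\gamma_0$ lies in $\Wf$. This proves (1). In case (2) we have $W^\circ=1$, so $\ch V(\gamma)=x^\gamma\ch\cH$.
\end{proof}

\subsection{Example: quivers with involution}

Consider a quiver with an involution $\theta$ which reverses the arrows. Let $\cA$ be its category of finite dimensional (or of nilpotent) representations over $\mathbb F_q$, with $q$ odd. A duality is specified by a sign $\epsilon$ for each fixed vertex and each fixed arrow~\cite{YoungModule}. We normalize it so that $\epsilon=+1$ if the corresponding bilinear form of a self-dual representation is symmetric.

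Evaluating $E$ on the standard two-term complex which computes $\Hom$ and $\Ext^1$ gives, for a representation $X$,
\[
\ell([X])=-\sum_{i=\theta i}\epsilon_i\dim X_i-\frac12\sum_{h=\theta h\colon i\to j}\epsilon_h(\dim X_i+\dim X_j).
\]
So $\ell\leqslant0$ on all objects in the orthogonal case, where all signs are $+1$. In the unitary case the duality is semilinear for a field automorphism of order two. The two eigenspaces in the definition of $E$ then have equal size, and $\ell=0$. For Dynkin quivers we have $\fF=\{0\}$. In all these cases Theorem~\ref{char} gives the character of every summand of $\cM$.

\begin{Expl}
Take one vertex and $g\geqslant1$ fixed loops, with all signs $+1$. The self-dual objects are quadratic spaces with $g$ self-adjoint operators. Every simple object has self-extensions, so Corollary~\ref{cuspcount} shows that $\cM$ is free over $\cH$.
\end{Expl}

\begin{Expl}
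For the orthogonal quiver $1\to0\to\theta1$, self-dual objects are maps from $\mathbb F_q^m$ to an $n$-dimensional quadratic space. Write $y^mx^n$ for their degree. The product~\eqref{product} is
\[
(1-y)(1-yx^2)(1+x)^2(1+yx)^2.
\]
The free reflection is $m\mapsto n+1-m$ and the fixed one is $n\mapsto2m+2-n$, so $W^\circ$ has order $4$. The cuspidal functions have generating series $1+2x+x^2+2yx^2$. The summand generated by the zero object has $N_0=1-y-y^3x^6+y^4x^6$.
\end{Expl}

\begin{War}\label{warning}
Theorem~\ref{char}(3) fails without moderation. Take the Kronecker quiver with two fixed arrows of sign $-1$, whose self-dual objects are pencils of alternating forms. The duality exchanges preprojectives with preinjectives, and the regular indecomposables have $\nu=0$. So~\eqref{product} is $\prod_{k\geqslant0}(1-x^{2k+1})$. Here $W=1$ and $B_\gamma=1-x$ for all $\gamma$. The formula would give $\sum c_\gamma x^\gamma=\prod_{k\geqslant1}(1-x^{2k+1})$, which has negative coefficients.
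\end{War}

\subsection{The modules of Enomoto and Kashiwara}

Let $\mathfrak g$ be a Kac--Moody algebra with symmetric Cartan matrix indexed by $J$. Let $\theta$ be a diagram involution without fixed points, and let $\lambda$ be a dominant integral weight with $\lambda_j=\lambda_{\theta j}$. Enomoto and Kashiwara~\cite{EK} define $V_\theta(\lambda)$ as the irreducible highest weight module for the relations~\eqref{rel}, with $v$ an indeterminate, on whose generator $T_j$ acts by $v^{-\lambda_j}$. They introduced these modules to describe representations of affine Hecke algebras of type B; see~\cite{VV}.

\begin{Cor}
Assume $(\alpha_j,\theta\alpha_j)\geqslant-1$ for all $j$. Let $W_J$ be the Weyl group of the matrix $2(\alpha_i,\ba_j)/b_i$, acting on $Q$ by
\[
s_j\star\beta=s_j\beta+(1+2\lambda_j/b_j)\,[j].
\]
Then
\[
\ch_QV_\theta(\lambda)=\ch_QU^-(\mathfrak g)\cdot\sum_{w\in W_J}\sgn(w)\,z^{w\star0}.
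\]
\end{Cor}

\begin{proof}
We may work one degree at a time, and so assume that $J$ is finite. Orient the diagram so that $\theta$ reverses arrows, and give the fixed arrows the sign $-1$. Add a fixed vertex $\infty$ of sign $+1$. For one $j$ in each orbit, add $\lambda_j$ arrows $j\to\infty$ and $\lambda_j$ arrows $\infty\to\theta j$.

The class $\gamma$ of the simple object at $\infty$ is a cuspidal degree, and $t_j(\gamma)=-\lambda_j$ for $j\in J$. So $V_J(\gamma)$ is defined by the Gram matrices of $V_\theta(\lambda)$ at $v=\sqrt q$. In any finite set of degrees, these matrices and those of $\cH_J$ have their generic ranks for almost all $q$.

All indices in $J$ are free. By Proposition~\ref{free}, the numerator of $V_J(\gamma)$ is anti-invariant under the action $\star$. A term $\beta$ of minimal height in its orbit has $\Lambda_j(\gamma+\bar\beta)\geqslant0$ for all $j\in J$. Since $\Lambda_j(\gamma)>0$, Proposition~\ref{casimir} forces $\beta=0$.
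\end{proof}

\begin{thebibliography}{99}
\bibitem{Bertrand} D. Bertrand, \emph{Extensions panach\'ees autoduales}, J. K-Theory 11 (2013).
\bibitem{Borcherds} R. Borcherds, \emph{Generalized Kac--Moody algebras}, J. Algebra 115 (1988).
\bibitem{BS} T. Bozec and O. Schiffmann, \emph{Counting absolutely cuspidals for quivers}, Math. Z. 292 (2019).
\bibitem{DL} S. DeHority and A. Latyntsev, \emph{Orthosymplectic modules of cohomological Hall algebras}, preprint (2025).
\bibitem{DW} H. Derksen and J. Weyman, \emph{Generalized quivers associated to reductive groups}, Colloq. Math. 94 (2002).
\bibitem{DK} T. Dyckerhoff and M. Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. 2244, Springer, 2019.
\bibitem{Enomoto} N. Enomoto, \emph{A quiver construction of symmetric crystals}, Int. Math. Res. Not. (2009).
\bibitem{EK} N. Enomoto and M. Kashiwara, \emph{Symmetric crystals and affine Hecke algebras of type B}, Proc. Japan Acad. Ser. A 82 (2006).
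\bibitem{Green} J. A. Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. 120 (1995).
\bibitem{SGA} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.
\bibitem{Heck} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006).
\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem{vL} M. van Leeuwen, \emph{An application of Hopf-algebra techniques to representations of finite classical groups}, J. Algebra 140 (1991).
\bibitem{Lusztig} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{Mathieu} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000).
\bibitem{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, \emph{Quadratic and hermitian forms in additive and abelian categories}, J. Algebra 59 (1979).
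\bibitem{Ringel} C. M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. 101 (1990).
\bibitem{SV} B. Sevenhant and M. Van den Bergh, \emph{A relation between a conjecture of Kac and the structure of the Hall algebra}, J. Pure Appl. Algebra 160 (2001).
\bibitem{Tadic} M. Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra 177 (1995).
\bibitem{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and affine Hecke algebras of type B}, Invent. Math. 185 (2011).
\bibitem{Walde} T. Walde, \emph{Hall monoidal categories and categorical modules}, arXiv preprint (2016).
\bibitem{YoungModule} M. B. Young, \emph{The Hall module of an exact category with duality}, J. Algebra 446 (2016).
\bibitem{YoungSegal} M. B. Young, \emph{Relative $2$-Segal spaces}, Algebr. Geom. Topol. 18 (2018).
\bibitem{YoungGreen} M. B. Young, \emph{Degenerate versions of Green's theorem for Hall modules}, J. Pure Appl. Algebra 225 (2021).
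\end{thebibliography}

\end{document}
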